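\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}\renewcommand{\O}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\End}{\mathrm{End}}
\newcommand{\GEN}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{method}[theorem]{Method}

\title{Generating the full unit group of an integral group ring with few units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the unit group of $\Z S_n$ is generated by two elements for $n\ge 50$. For all but finitely many finite simple groups $G$ other than $\SL_2(2^f)$, we determine the minimal number of generators of the normalized unit group of $\Z G$ up to an error of two, in terms of its abelianization. For a large class of perfect groups we show that, apart from generators of the abelianization, the trivial units and three further units suffice.
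\end{abstract}

\section{Introduction}

Let $G$ be a finite group. We write $\U(\Z G)$ for the unit group of $\Z G$ and $V=V(\Z G)$ for the units of augmentation one, so that $\U(\Z G)=\{\pm1\}\times V$. The search for generators of these groups goes back to Bass and Milnor \cite{Bass66}, who found generators of a subgroup of finite index when $G$ is abelian. Ritter and Sehgal \cite{RS} and Jespers and Leal \cite{JL} did the same for many non-abelian groups, using Bass units and bicyclic units. Eisele, Kiefer and Van Gelder \cite{EKV} classified the exceptional $2\times2$ components of $\Q G$. They deduced generators of a group commensurable with $\U(\Z G)$ whenever $G$ does not map onto a non-abelian Frobenius complement. See \cite{CJT} for recent work on the structure of $\U(\Z G)$ up to finite index.

These results describe the unit group only up to commensurability, and their lists of generators grow with $|G|$. For an order in a number field, Dirichlet's theorem says how many generators the whole unit group needs. In this paper we prove statements of that kind for $\Z G$. Let $d(\Gamma)$ denote the minimal number of generators of a group $\Gamma$. Simple groups are understood to be non-abelian. In Theorems \ref{main1} and \ref{main2} we show the following, for an absolute constant $c_0$.
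\begin{enumerate}
\item If $n\ge50$, then $\U(\Z S_n)$ and $V(\Z S_n)$ are both generated by two elements.
\item Let $G$ be simple, of order greater than $c_0$ and not isomorphic to any $\SL_2(2^f)$. Then $V''$ is generated by two elements, and
\[ d(V/V')\le d(V)\le d(V/V')+2 .\]
\item Let $G\ne1$ be perfect, and suppose that its simple quotients have order greater than $c_0$ and are not of the form $\PSL_2(q)$. Then $V''$ is generated by $G$ and three units. The least number of units which generate $V$ together with $G$ lies between $d(V/V')$ and $d(V/V')+3$.
\end{enumerate}
In these cases $V''$ has finite index in the group of units of reduced norm one. It is therefore commensurable with a product of arithmetic groups, one for each non-commutative component of $\Q G$.

The closest earlier results concern arithmetic groups. Sharma and Venkataramana \cite{SV} showed that irreducible non-uniform lattices of higher rank have three-generator subgroups of finite index, and Meiri \cite{Meiri} obtained two generators for $\SL_n(\Z)$, $n\ge3$. Lubotzky and Slutsky \cite{LS} bounded the number of generators of such a lattice in terms of its covolume. Aka, Gelander and Soifer \cite{AGS} constructed profinitely dense two-generator subgroups. From this literature we take the strategy of getting finite index from unipotent elements and removing the index with the congruence subgroup property.

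Two further problems have to be solved. First, the ring $\Z_pG$ is not known explicitly when $p$ divides $|G|$. We get around this by showing that the relevant cocycles of its unit group come from derivations of the ring, and so are controlled by their values on $G$ (Proposition \ref{cocycles}). Second, the same two units have to give finite index and be dense at every prime. This is achieved in Method \ref{method}.

Our generators are obtained by approximation and sieving, not by closed formulas. We do not treat groups with exceptional components, so the Frobenius complements excluded in \cite{EKV} are not covered. The proofs use results that depend on the classification of finite simple groups, and we have not tried to optimize the bound $50$.

\section{Preliminaries}

\begin{definition}
We call $G$ \emph{admissible} if it is a non-trivial perfect group or a symmetric group of degree at least $5$, and the following hold.
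\begin{enumerate}
\item[(A1)] For every prime $p$, each simple quotient of $\F_pG$ in which $G'$ has non-trivial image is of the form $M_m(\F_q)$, with $m\ge3$ and $(m,q)\ne(3,2),(3,4),(4,2)$.
\item[(A2)] Each non-commutative simple component of $\Q G$ is of the form $M_n(D)$, with $D$ a division ring and $n\ge23$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{admissible}
If $c_0$ is large enough, the groups in points 1--3 of the introduction are admissible.
\end{lemma}
\begin{proof}
For $n\ge9$, a non-linear irreducible representation of $S_n$ has degree at least $n-2$ in any characteristic \cite[\S5.3]{KL}. A finite subgroup of $\GL_n(D)$, with $D$ of characteristic zero, has a metabelian normal subgroup of index bounded in terms of $n$ \cite{HS}. This gives (A2) in the other two cases. By Dickson's list, a non-trivial perfect subgroup of $\GL_2(q)$ maps onto some $\PSL_2(q')$, and a simple one is some $\SL_2(2^f)$. This gives (A1).
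\end{proof}

We collect the results that we will quote. We write $W(k)$ for the ring of Witt vectors of a finite field $k$ of characteristic $p$, and $W_2(k)=W(k)/p^2$.

\begin{theorem}\label{finite}
Let $(m,q)$ be as in (A1), and put $k=\F_q$.
\begin{enumerate}
\item $\SL_m(k)$ is perfect with trivial Schur multiplier \cite[\S5.1]{KL}. Its first cohomology vanishes on $k^m$ and on its dual \cite{JP}.
\item $H^1(\SL_m(k),M_m(k))=0$, and the natural representation does not lift to $W_2(k)$ \cite{Dor}.
\item There is a conjugacy class $\mathcal C$ of $\Gamma=\PSL_m(k)$ such that, for each $1\ne g\in\PGL_m(k)$, at least a tenth of the $x\in\mathcal C$ satisfy $\GEN{g,x}\supseteq\Gamma$ \cite{GK,BGK}.
\end{enumerate}
\end{theorem}

\begin{theorem}[McLaughlin \cite{McL}]\label{mcl}
Let $Y$ be a finite-dimensional space over a field $k\ne\F_2$. An irreducible subgroup of $\SL(Y)$ generated by full transvection groups $\{1+a\,y\lambda: a\in k\}$, where $y\in Y$, $\lambda\in Y^*$ and $\lambda(y)=0$, is $\SL(Y)$ or a symplectic group.
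\end{theorem}

\begin{theorem}\label{arithmetic}
Let $\O$ be an order in a finite-dimensional rational division algebra $D$, and let $n\ge4$.
\begin{enumerate}
\item The elementary matrices with entries in a non-zero ideal generate a subgroup of finite index in $\SL_n(\O)$ \cite{Bass64,Vas73}.
\item $\SL_n(\O)$ is dense in $\prod_p\SL_n(\Z_p\otimes\O)$ \cite[Theorem 7.12]{PR}.
\item The congruence kernel of $\SL_n(\O)$ is finite and is centralized by $\SL_n(D)$. It is trivial if $D=\Q$ \cite{BMS,BR}.
\end{enumerate}
\end{theorem}

In fact all of $\GL_n(D)$ centralizes the congruence kernel. Indeed, by surjective stability \cite{Bass64} this kernel is the image of that of $\SL_{n-1}(\O)$, so it is centralized by the matrices $\mathrm{diag}(a,1,\dots,1)$.

\begin{theorem}[Ekedahl \cite{Eke}]\label{sieve}
Let $Z$ be a closed subscheme of affine $l$-space over $\Z[1/N]$ whose generic fibre has codimension at least $2$. Suppose that $Z(\F_p)\ne\F_p^l$ for all $p\nmid N$. Then some $\tau\in\Z^l$ lies outside $Z$ modulo every $p\nmid N$.
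\end{theorem}

We will often use the identity
\begin{equation}\label{comm}
(1+x)(1+y)(1+x)^{-1}(1+y)^{-1}=1+xy\qquad\text{if } x^2=y^2=yx=0 .
\end{equation}

\section{Local results}

In this section $G$ is admissible, $p$ is a prime, $R=\Z_pG$ and $J$ is the Jacobson radical of $R$. Fix a complete set $\mathcal I$ of orthogonal primitive idempotents of $R$. A simple module, or a corresponding idempotent, is called \emph{large} if $G'$ acts non-trivially on the module, and \emph{small} otherwise. By (A1), each large type occurs at least three times in $\mathcal I$.

Let $\varepsilon$ be the sum of the large members of $\mathcal I$. The unit group of $R/R\varepsilon R$ is prosolvable and $G'$ is perfect, so
\begin{equation}\label{small}
R/R\varepsilon R=\Z_p[G/G'].
\end{equation}
An \emph{elementary unit} is a unit $1+x$ with $x\in eRf$, where $e,f\in\mathcal I$ are distinct and not both small. Let $L=L_p$ be the closed subgroup that they generate, and put $Q=L\cap(1+J)$. Then $\Sigma=L/Q$ is the product of the groups $\SL_m(q)$ belonging to the large components $M_m(\F_q)$ of $R/J$.

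\begin{lemma}\label{L}
The group $L$ is topologically perfect and is the closure of $\U(R)'$. It is open in the group $\SL_1(R)$ of units of reduced norm one, and equals $\SL_1(R)$ if $p\nmid|G|$.
\end{lemma}
\begin{proof}
Using a third idempotent and \eqref{comm}, every elementary unit is a commutator of two others. Call a unit \emph{diagonal} if it commutes with all large $e\in\mathcal I$. Diagonal units normalize $L$, and by Gaussian elimination every unit is a product of an element of $L$ and a diagonal unit. So $L$ is normal.

Let $e$ be large and $a\in\U(eRe)$. By Whitehead's lemma, the entry $a$ of $1-e+a$ can be moved modulo $L$ to any other idempotent of the same type. Hence $1-e+a$ is central modulo $L$. For $x\in(1-\varepsilon)Re$ and $y\in eR(1-\varepsilon)$ we have $1+xy\equiv1+yx$ modulo $L$, and these units $1+xy$ topologically generate $1+(1-\varepsilon)R\varepsilon R(1-\varepsilon)$. Thus all units in $1+R\varepsilon R$ are central modulo $L$. The ring \eqref{small} lifts to a commutative subring of $R$, so $\U(R)/L$ is abelian.

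In particular $G'\subseteq L$. The Lie algebra of $L$ is therefore a Lie ideal of $\Q_pG$ containing $gxg^{-1}-x$ for all $g\in G'$ and $x\in\Q_pG$. So it is $[\Q_pG,\Q_pG]$, and $L$ is open in $\SL_1(R)$. If $p\nmid|G|$, then $R$ is a product of matrix rings over rings $W(k)$ and the last claim is clear.
\end{proof}

Put $X=X_p=G\cdot L$. This equals $L$ if $G$ is perfect.

Let $M,M'$ be simple $\overline\F_pG$-modules, not both small. The group $X$ acts by conjugation on the $R$-bimodule $T=\Hom(M',M)$. Put $\overline T=T$ if $M\not\cong M'$, and $\overline T=\End(M)/\overline\F_p$ if $M=M'$. The socle $T_0$ of $\overline T$ is simple. It equals $T$ in the first case, and in the second it is the image, and the unique simple quotient, of $\mathfrak{sl}(M)$. Since $m\ge3$, Steinberg's tensor product theorem shows that distinct pairs $(M,M')$ give non-isomorphic $X$-modules $T_0$. (A small member of the pair is detected by the action of $G$.)

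\begin{lemma}\label{vanish}
We have $\overline T^{\,\Sigma}=0$ and $H^1(\Sigma,\overline T)=0$.
\end{lemma}
\begin{proof}
This follows from Theorem \ref{finite}(1),(2) and the K\"unneth formula, unless $M$ and $M'$ are distinct Galois conjugates. In that case only one factor $\SL_m(q)$ acts. Up to a twist, its diagonal subgroup $\Theta$ acts with weights $\theta\mapsto\theta_a^{r}\theta_b^{-1}$, where $r$ is a power of $p$ and $1<r<q$.

For $i\ne j$, all these weights are non-trivial on $\Theta_{ij}=\{\theta:\theta_i=\theta_j\}$. This is clear for $m\ge4$. For $m=3$ it says that $q-1$ divides none of $2r-2$, $r+2$ and $2r+1$, which holds because $q\ge8$. A cocycle may be assumed to vanish on the $p'$-group $\Theta$. Its values on the centralizer of $\Theta_{ij}$ are then fixed by $\Theta_{ij}$, and hence are zero. These centralizers generate $\SL_m(q)$.
\end{proof}

\begin{proposition}\label{cocycles}
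Every continuous cocycle $c:X\to\overline T$ is the image of $x\mapsto\partial(x)x^{-1}$ for some derivation $\partial:R\to T$.

Consequently a cocycle which vanishes on $G$ is zero, unless $G$ is symmetric, $p=2$ and $M=M'$. In that case such cocycles form a space of dimension at most one.
\end{proposition}
\begin{proof}
The group $Q$ acts trivially on $\overline T$, so $c|_Q$ is an $X$-equivariant homomorphism. Put $Q_i=Q\cap(1+J^i)$. The Peirce decomposition shows:
\begin{quote}
$(*)$ The $\Sigma$-submodule of $J^i/J^{i+1}$ generated by the elementary units in $Q_i$ contains $[\Sigma,J^i/J^{i+1}]$.
\end{quote}

\emph{Step 1: $c(Q_2)=0$.} We first treat elementary units. It suffices to consider $1+xy$ with $x\in eJg$ and $y\in gJf$, where $e,f,g\in\mathcal I$ and $e\ne f$. By symmetry we may assume that $e$ is large. If $g$ is large, we may replace it by an idempotent of the same type different from $e$ and $f$. So if $g$ or $f$ is large, then $1+xy$ is a commutator in $Q$ by \eqref{comm}, and $c$ kills it.

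Suppose that $g$ and $f$ are small. If $y\in gR\varepsilon Rf$, we are back in the previous case. By \eqref{small}, two possibilities remain, both with $g=f$. The first is $y=pf$, and then $1+xy=(1+x)^p$ is killed by $c$. In the second, $G$ is symmetric, $p=2$ and $y=a-f$, where $a\in fRf$ is any chosen element mapping to the generator of $G/G'$. Take a diagonal unit $\delta$ congruent to a transposition modulo $L$, with $e\delta e=e$, and take $a=f\delta f$. All residue fields are $\F_2$, so $\delta\in1+J$ acts trivially on $\overline T$. Since $\delta^{-1}(1+x)\delta=1+xa$, we get $c(1+xy)=0$.

Now let $i\ge2$ and suppose that $c(Q_{i+1})=0$. By $(*)$ and what we just proved, $c(Q_i)\subseteq\overline T^{\,\Sigma}=0$. Continuity and downward induction finish this step.

\emph{Step 2.} The bimodule $(J/J^2)\otimes\overline\F_p$ is a direct sum of bimodules $\Hom(M_1',M_1)$. Its commutator with $\Sigma$ is the sum of the summands with $M_1\not\cong M_1'$ not both small, and of the subspaces $\mathfrak{sl}(M_1)$ of the summands with $M_1=M_1'$ large. By $(*)$ and Step 1, $c$ induces an $X$-homomorphism from this sum to $\overline T$. On each term it is zero or a multiple of the natural map. It is therefore induced by a bimodule homomorphism $\psi:J/J^2\to T$. For $1+y\in Q$ the difference $c(1+y)-\psi(y)$ in $\overline T$ is fixed by $\Sigma$, so it is zero.

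\emph{Step 3: $\psi(p)=0$.} The element $\psi(p)$ commutes with $R$. So if it is non-zero, then $M=M'$ and it is a scalar $\lambda$. Lift the component $M_m(k)$ of $R/J$ belonging to $M$ to a subring $M_m(W(k))$ of $R$. On $\SL_m(W(k))\subseteq L$ we have $c(1+py)=\lambda y$.

Apply a $k$-linear map $\overline\F_p\to k$ sending $\lambda$ to $1$. This gives a cocycle $c'$ with values in $M_m(k)/k$ and $c'(1+py)=y$. Then $x\mapsto(1-pc'(x))x$ is a homomorphism to $\PGL_m(W_2(k))$ which factors through $\SL_m(k)$. By Theorem \ref{finite}(1) it lifts to $\GL_m(W_2(k))$, contradicting Theorem \ref{finite}(2).

\emph{Step 4.} The algebra $R/(J^2+pR)$ is the direct sum of a semisimple subalgebra and its radical. Define a derivation $\partial$ as $0$ on the former and $\psi$ on the latter. The cocycle $c(x)-\partial(x)x^{-1}$ vanishes on $Q$. By Lemma \ref{vanish} and inflation--restriction it is a coboundary, and coboundaries come from inner derivations. This proves the first claim.

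Finally, suppose that $c(G)=0$. As $G$ spans $R$, the derivation $\partial$ is determined by the map $g\mapsto\partial(g)g^{-1}$ on $G$. This map is zero if $M\not\cong M'$, and is a homomorphism $G\to(\overline\F_p,+)$ if $M=M'$.
\end{proof}

\begin{definition}
An admissible group $G$ is \emph{strongly admissible} if it is simple or symmetric and, for all $m\ge3$ and all powers $q$ of any prime $p$, fewer than $q^{m-2}/(80m^3)$ simple quotients of $\F_pG$ are isomorphic to $M_m(\F_q)$.
\end{definition}

\begin{lemma}\label{strong}
If $c_0$ is large enough, the groups in points 1 and 2 of the introduction are strongly admissible.
\end{lemma}
\begin{proof}
Let $\nu>0$ be the number of quotients in question. For $S_n$ it is at most the number of partitions of $n$, and $m\ge n-2$. For $n=50$ we have $204226<2^{46}/(80\cdot48^3)$. From then on, each step multiplies the partition number by less than $1.7$ and the right-hand side by more than $1.8$. The same argument applies to large alternating groups.

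Let $G$ be of Lie type; see \cite[\S\S5.3--5.4]{KL} for the facts used. In cross characteristic the Landazuri--Seitz bounds give $\log\nu\le\log|G|=O(\log^2m)$, which suffices.

In defining characteristic, a simple module is determined by the $p$-adic digits of the coordinates of its highest weight. There are at most $\log_2|G|\le m^2\log_2q$ digits. Each is less than $m$, by restriction to a root $\SL_2$. At most $\log_2m$ are non-zero, by the tensor product theorem and because a weight with $j$ non-zero coordinates has at least $2^j$ Weyl conjugates. So $\nu\le(1+m^3\log_2q)^{\log_2m}$. This suffices, since $m\ge3$ and $q^{m^2}\ge|G|$ is large.
\end{proof}

For strongly admissible $G$ we fix generators $s,t$ of $G$ with $s$ of order $2$. For simple groups these exist by \cite{GK}. For symmetric groups we take $t$ of order $3$ \cite{Mil}. Then $s$ is odd, and it is not a transposition because $\GEN{s,t}$ is transitive.

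\begin{proposition}\label{local}
Let either $G$ be admissible and perfect and $F=G$, or $G$ be strongly admissible and $F=\GEN s$. Then there is $h\in L$ such that $\GEN{F,h}$ is dense in $X$.
\end{proposition}
\begin{proof}
We first find $h$ with $\GEN{F,h}Q=X$. By Goursat's lemma it suffices to choose the image of $h$ in each simple quotient $\Gamma=\PSL_m(q)$ of $\Sigma$ subject to two conditions. Together with $F$ it should generate a group containing $\Gamma$. And no isomorphism between two of these quotients should match both the actions of $F$ and the images of $h$.

If $F=G$, the first condition can be met by Theorem \ref{finite}(3). As $G$ is perfect, an isomorphism matching the actions of $G$ exists only if the two simple $\F_pG$-modules are dual, and it is then unique. So at most one value is forbidden in each factor, and we avoid it by multiplying with an element of $G$.

Let $F=\GEN s$. An element of the class $\mathcal C$ generates $\Gamma$ together with a transvection, so its eigenspaces have dimension one. Its centralizer in $\GL_m(q)$ thus has order at most $q^m$. That of the non-scalar matrix $s$ has order at most $q^{m^2-2m+2}$. Passing to $\PGL_m(q)$ multiplies these bounds by $m/(q-1)$. Since $|\Gamma|\ge q^{m^2}/(4m(q-1))$, at least $q^{m^2-m}/(40m^2)$ elements meet the first condition. Each earlier factor isomorphic to $\Gamma$ forbids at most
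\[|C_{\mathrm{Aut}(\Gamma)}(s)|\le 2m\,q^{m^2-2m+2}\]
of them. By strong admissibility some choice remains.

We now lift $h$ through the chief factors of $X$ inside $Q$, counting complements as in \cite{Gas}. Compactness then finishes the proof. Let $B=K_1/K_2$ be such a factor, suppose that $F$ and $h$ generate $X/K_1$, and suppose that no element of $hK_1$ generates $X/K_2$ together with $F$. Then the $|B|$ lifts of $h$ lie in $|B|$ distinct complements of $B$, all containing the image of $F$. As $L$ is perfect, it acts non-trivially on $B$.

The complements give $|B|$ cocycles $X/K_1\to B$ vanishing on $F$. Projection onto $B$ along one complement gives one more cocycle on $X$ vanishing on $F$. Now $B$ is a subquotient of some $J^i/J^{i+1}$, so $B\otimes\overline\F_p$ is a direct sum of modules $T_0$. For one of them, the cocycles $X\to T_0$ vanishing on $F$ must form a space of dimension greater than $\dim T_0$.

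For $F=G$ this contradicts Proposition \ref{cocycles}. For $F=\GEN s$, that proposition shows that $c\mapsto c(t)$ embeds this space in $T_0$, again a contradiction, except that the kernel may have dimension one when $G$ is symmetric, $p=2$ and $M=M'$. In that case $(1+t+t^2)c(t)=0$. Moreover $t$ fixes a non-zero vector of $T_0$, since its centralizer in $\End(M)$ has dimension at least $3$. So $c\mapsto c(t)$ is not surjective, and the contradiction persists.
\end{proof}

The group $X$ is finitely generated and virtually pro-$p$, so its Frattini subgroup is open. Generating $X$ is therefore an open condition on a tuple. If $p\nmid|G|$, then every derivation $R\to T$ kills $J=pR$. In that case no chief factor inside $Q$ is complemented, so $Q$ lies in the Frattini subgroup of $X$.

\section{Main results}

Let $G$ be admissible, let $S=\SL_1(\Z G)$ be the group of units of reduced norm one, and put $P=V''$.

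\begin{lemma}\label{P}
The group $P$ is perfect, has finite index in $S$ and is dense in $\prod_pL_p$. The quotient $V/P$ is nilpotent. A subgroup of finite index in $P$ which is dense in every $L_p$ equals $P$. If $G$ is symmetric, then $V=GP$.
\end{lemma}
\begin{proof}
By Theorem \ref{arithmetic}, the profinite completion $\widehat S$ maps onto $\prod_p\SL_1(\Z_pG)$ with finite kernel $C$, and $V$ centralizes $C$. By Lemma \ref{L}, the preimage $\widetilde L$ of $\prod_pL_p$ is open and is a central extension of a perfect group. Its closed commutator subgroup $\widehat L$ is thus perfect, and $\widetilde L=\widehat LC$.

The group $P_0=S\cap\widehat L$ is normal in $V$ and has profinite completion $\widehat L$. Being finitely generated, it is perfect. We have $V'\subseteq S\cap\widetilde L$, and $(S\cap\widetilde L)/P_0$ is a quotient of $C$. So $V/P_0$ is nilpotent of class at most two, and $P_0=V''$.

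The simple quotients of $L_p$ are groups $\PSL_m(q)$ of characteristic $p$ with $m\ge3$. Different $L_p$ therefore have no simple quotient in common. So a subgroup $H\le P$ which is dense in each $L_p$ is dense in their product. As $\widehat L$ is perfect and $C$ is central, $H$ is dense in $\widehat L$. If it has finite index, it equals $P$.

Let $G=S_n$ and $y\in V$. The Whitehead group of $S_n$ is trivial \cite[Theorem 14.1]{Oli}, so $gy$ is trivial in $K_1(\Z G)$ for some $g\in G$. For a semilocal ring $R$ whose semisimple quotient has no factor $M_2(\F_2)$ and at most one factor $\F_2$, the kernel of $\U(R)\to K_1(R)$ is $\U(R)'$ \cite{Vas05}. Thus $gy\in S\cap\prod_pL_p$. The components of $\Q S_n$ are matrix rings over $\Q$, so $C=1$ and $gy\in P$.
\end{proof}

Write the non-commutative components of $\Q G$ as $\End_{D_i}(E_i)$, where $E_i$ is a right vector space over the division algebra $D_i$. Put $D=\prod D_i$ and $E=\bigoplus E_i$. For $v\in E$ and $\varphi\in\Hom_D(E,D)$, we regard $v\varphi:y\mapsto v\varphi(y)$ as an element of $\Q G$. Let $\mathbf S$ be the algebraic group of elements of reduced norm one.

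A semisimple $\Q$-algebra is generated by two elements, so we may fix $\alpha,\beta$ with $D=\Q[\alpha,\beta]$. For $|j|\le5$ define $\gamma_j\in D$ by
\[\gamma_1=\gamma_{-5}=1,\qquad \gamma_{-1}=\alpha,\qquad \gamma_{-2}=\beta,\qquad \gamma_j=0\ \text{ otherwise}.\]

\begin{proposition}\label{index}
Let $H\le V$ contain $h$ and $1+\mu v\varphi$, where $\mu$ is a positive integer and
\begin{equation}\label{gram}
\varphi(h^jv)=\gamma_j\qquad(|j|\le5).
\end{equation}
Put $w=h^5v$ and $\mathfrak B=\{\lambda\in D\varphi+D\varphi h^{-1}+D\varphi h^{-2}: 1+w\lambda\in H\}$.
\begin{enumerate}
\item $\mathfrak B$ is an additive group, and $\mathfrak B[1/\mu]$ contains $\delta\varphi$ and $\delta\varphi h^{-1}$ for all $\delta\in\Z[\alpha,\beta]$.
\item If the Zariski closure of $H$ contains $\mathbf S$, then $H\cap S$ has finite index in $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. The maps $\varphi$, $\varphi h^{-1}$ and $\varphi h^{-2}$ kill $w$, so $\mathfrak B$ is a group. The units $u_j=1+\mu h^jv\varphi h^{-j}$ lie in $H$. By \eqref{comm}, the commutator of $u_5$ and $u_0$ is $1+\mu^2w\varphi$. Taking commutators with $u_j$ shows that, for $i,j\in\{0,1,2\}$,
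\[\delta\varphi h^{-i}\in\mathfrak B\quad\Longrightarrow\quad\mu\,\delta\gamma_{j-i}\,\varphi h^{-j}\in\mathfrak B.\]
Up to powers of $\mu$, the path $0\to1\to0$ multiplies $\delta$ by $\alpha$, the path $0\to1\to2\to0$ multiplies it by $\beta$, and the step $0\to1$ leaves it unchanged. The claim follows.

2. By part 1 we can work in a single component $E_i$, of dimension $n$. Let $w^\perp$ be the annihilator of $w$ in the dual of $E_i$. Let $\mathcal L\subseteq w^\perp$ be the largest $D_i$-subspace such that $1+w\lambda\in H$ for all $\lambda$ in a full lattice of $\mathcal L$. Evaluating at $hv$ and $h^2v$ shows that $\varphi$ and $\varphi h^{-1}$ are independent, so $\dim\mathcal L\ge2$.

Suppose that $\dim\mathcal L\le n-2$. Then the conditions
\[\dim(\mathcal L+\mathcal Lg^{-1})\ge\dim\mathcal L+2,\qquad \mathcal L(gw)\ne0\]
define a non-empty Zariski open subset of $\mathbf S$, so they hold for some $g\in H$. Take $\lambda$ in the lattice with $\lambda(gw)\ne0$. For all $\lambda'$ in a full lattice of $\mathcal Lg^{-1}\cap w^\perp$, the commutator of $1+w\lambda$ and $1+gw\lambda'$ is $1+w\lambda(gw)\lambda'$ and lies in $H$. Hence $\mathcal Lg^{-1}\cap w^\perp\subseteq\mathcal L$, which contradicts the first condition. So $\mathcal L=w^\perp$.

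Choose $g_1,\dots,g_n\in H$ such that the $g_jw$ form a basis of $E_i$. In this basis $H$ contains all elementary matrices with entries in a non-zero ideal of an order of $D_i$. Now apply Theorem \ref{arithmetic}(1).
\end{proof}

If $G$ is strongly admissible, let $E_i^+$ be an eigenspace of $s$ on $E_i$ of dimension at least $12$, which exists by (A2). Let $\pi$ be the projection onto $E^+=\bigoplus E_i^+$ along the other eigenspaces. If $G$ is merely admissible, take $E^+=E$ and $\pi=1$. Fix $v\in E^+$ with all components non-zero.

Over an algebraically closed field, each simple factor of $\End_D(E)$ has the form $\End(Y)$, and the corresponding factor of $D$ is a ring of $b\times b$ matrices. There $v$ is a tuple of $b$ independent vectors of $Y$, its \emph{columns}. Likewise $\varphi$ is a tuple of $b$ linear forms, its \emph{rows}. We define two closed subvarieties of $\mathbf S$, the second only for strongly admissible $G$:
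\begin{itemize}
\item $Z_1$ consists of the $h$ for which, in some $Y$, the $11b$ columns of the $\pi h^jv$ with $|j|\le5$ are dependent;
\item $Z_2$ consists of the $h$ for which $\GEN{s,h}$ is reducible on some $Y$.
\end{itemize}
Both are given by the vanishing of minors (for $Z_2$ by Burnside's theorem), so they make sense modulo almost all primes.

\begin{lemma}\label{codim}
The subvarieties $Z_1$ and $Z_2$ have codimension at least $2$.
\end{lemma}
\begin{proof}
Choose the columns of $hv,\dots,h^5v,h^{-1}v,\dots,h^{-5}v$ one at a time. As long as the projections of the earlier columns, including those of $v$, are independent, the next column is the image under $h^{\pm1}$ of a vector on which this map is not yet prescribed. It thus ranges over a dense open subset of $Y$, with fibres of constant dimension. As $\dim\pi Y\ge12b$, a first dependence occurs in codimension at least $b+1$.

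Let $m_\pm$ be the dimensions of the eigenspaces of $s$ on $Y$. If one of them were $1$, the conjugates of $s$ or of $-s$ would generate an irreducible reflection group of degree at least $23$ with central quotient $G$. By the Shephard--Todd classification, $G$ would be symmetric and $s$ a transposition. So $m_\pm\ge2$.

The $s$-invariant subspaces of type $(k_+,k_-)$ form a variety of dimension $k_+(m_+-k_+)+k_-(m_--k_-)$. Hence the $h$ which preserve one of them have codimension at least
\[k_+(m_--k_-)+k_-(m_+-k_+).\]
For a non-zero proper subspace this is at least $2$.
\end{proof}

\begin{theorem}\label{main1}
Let $G$ be admissible and perfect. Then $V''$ is generated by $G$ and three units. The least number of units which generate $V$ together with $G$ lies between $d(V/V')$ and $d(V/V')+3$.
\end{theorem}
\begin{proof}
By Proposition \ref{local} and Lemma \ref{P}, the $h\in P$ for which $\GEN{G,h}$ is dense in $L_2$ include a coset of a subgroup of finite index. So one of them lies outside $Z_1$. Then there is a $\varphi$ satisfying \eqref{gram}, and $u=1+\mu v\varphi$ lies in $P$ for a suitable $\mu$.

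By Proposition \ref{index}, $\GEN{G,h,u}$ has finite index in $P$. It is therefore dense in $L_p$ for all but finitely many $p$. Choose $y\in P$ which, at each remaining prime, is close to the element given by Proposition \ref{local}. Then $\GEN{G,h,u,y}=P$ by Lemma \ref{P}. The second claim follows because $G\subseteq V'$ and the nilpotent group $V/P$ is generated by $d(V/V')$ elements.
\end{proof}

To get down to two generators we need some preparation. The group $\mathbf S$ is generated by one-parameter subgroups $1+\tau a$ with $a\in\Q G$ and $a^2=0$. Hence there is a dominant map
\[\Phi(\tau_1,\dots,\tau_l)=(1+\tau_1a_1)\cdots(1+\tau_la_l)\]
from affine space to $\mathbf S$. After scaling the $a_j$, we may assume that $\Phi(\Z^l)\subseteq P$. After replacing $\Phi$ by $\Phi(\tau)\Phi(\tau')$, we may also assume that $\Phi$ is smooth outside a set of codimension $2$. Preimages of subvarieties of codimension at least $2$ then have codimension at least $2$.

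Let $G$ be strongly admissible. Fix a polynomial $f$ which vanishes on $Z=Z_1\cup Z_2$ but not on $\mathbf S$. Choose a multiple $N$ of $6\,|G|\,[S:P]$ so divisible that:
\begin{itemize}
\item $\O=\Z[1/N][\alpha,\beta]$ is a separable $\Z[1/N]$-order, and the non-commutative part of $\Z[1/N]G$ is $\End_\O(\Lambda)$ for an $\O$-lattice $\Lambda\subset E$ containing $v$;
\item modulo each $p\nmid N$, the map $\Phi$ is dominant, $f$ vanishes on $Z$ but not on $\mathbf S$, and $p>l\deg f$.
\end{itemize}

\begin{method}\label{method}
Let $G$ be strongly admissible.
\begin{enumerate}
\item Choose $h_0\in P$ such that $\GEN{s,h_0}$ is dense in $X_p$ for every $p\mid N$.
\item For large $a$, choose $\tau\in\Z^l$ such that $h=h_0\Phi(N^a\tau)$ lies outside $Z$ modulo every $p\nmid N$.
\item Choose $\varphi\in\Hom_\O(\Lambda,\O)$ with $\varphi=\varphi\pi$ which satisfies \eqref{gram}.
\item For large $a'$, put $u=1+N^{a'}v\varphi$.
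\end{enumerate}
These choices are possible, and $\GEN{su,h}=GP$.
\end{method}
\begin{proof}
Step 1 is possible by Proposition \ref{local} and Lemma \ref{P}. For $p\nmid N$, the polynomial $f(h_0\Phi(N^a\tau))$ is non-zero modulo $p$ and has degree less than $p$, so it does not vanish on all of $\F_p^l$. Thus Step 2 is possible by Lemma \ref{codim} and Theorem \ref{sieve}. Since $h$ avoids $Z_1$ modulo every $p\nmid N$, the vectors $\pi h^jv$ with $|j|\le5$ freely generate a direct summand of $\pi\Lambda$. So Step 3 is possible. Finally $(v\varphi)^2=0$ and $[S:P]$ divides $N$, so $u\in P$ for large $a'$.

Put $H=\GEN{su,h}\subseteq GP$. In each component $sv=\pm v$ and $\varphi s=\pm\varphi$, with the same sign. Hence $s$ commutes with $u$, and $H$ contains $(su)^2=1+\mu v\varphi$ with $\mu=2N^{a'}$.

We claim that $H$ is dense in every $X_p$. For $p\mid N$ this holds because $(su,h)$ is close to $(s,h_0)$. Let $p\nmid N$. Modulo $p$, the commuting elements $s$ and $u$ have coprime orders. So the image $\overline H$ of $H$ in $\U(\F_pG)$ contains $s$. As $Q$ lies in the Frattini subgroup of $X_p$, it suffices to show that $\overline H$ contains the factor $\SL(Y)$ for each non-commutative component $\End_k(Y)$ of $\F_pG$.

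Let $y\in Y$ be a column of $h^5v$, and let $\lambda$ be any of the $2b$ rows of $\varphi$ and $\varphi h^{-1}$. These rows are independent by \eqref{gram}. By Proposition \ref{index}(1), $\overline H$ contains the full transvection group $1+k\,y\lambda$, acting trivially in all other components. Let $\Gamma$ be the normal closure of these $2b$ groups in $\overline H$.

The group $\GEN{s,h}$ is irreducible on $Y$, because $h$ avoids $Z_2$. By Clifford's theorem, $Y$ is a direct sum of non-trivial simple $\Gamma$-modules $Y_j$. A transvection in $\Gamma$ acts non-trivially on exactly one $Y_j$. So the $Y_j$ are pairwise non-isomorphic and are permuted by $\overline H$. The vector $y$ lies in one of them, say $Y_1$, and then all our rows lie in the summand $Y_1^*$ of $Y^*$. For a row $\lambda$ of $\varphi$, both $\lambda h^{-1}$ and $\lambda s=\pm\lambda$ thus lie in $Y_1^*$. So $h$ and $s$ preserve $Y_1$, and $Y=Y_1$.

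A symplectic group does not contain transvections with the same centre and different axes. Hence $\Gamma=\SL(Y)$ by Theorem \ref{mcl}, and the claim is proved.

It follows that $H\cap P$, which contains $H'$, is dense in every $L_p$. In particular it is Zariski dense in $\mathbf S$. By Proposition \ref{index}(2) it has finite index in $P$, and by Lemma \ref{P} it equals $P$. Since $GP=\GEN sP$, we conclude that $H=GP$.
\end{proof}

\begin{theorem}\label{main2}
If $n\ge50$, then $V(\Z S_n)$ and $\U(\Z S_n)$ are generated by two elements. If $G$ is a sufficiently large finite simple group other than $\SL_2(2^f)$, then $V''$ is generated by two elements and
\[d(V/V')\le d(V)\le d(V/V')+2 .\]
\end{theorem}
\begin{proof}
By Lemma \ref{strong}, Method \ref{method} applies. If $G$ is simple, then $\GEN{su,h}=P=V''$. The inequalities follow because $d(V/P)=d(V/V')$.

If $G=S_n$, then $\GEN{su,h}=V$ by Lemma \ref{P}. So $\GEN{su,-h}$ has index at most two in $\U(\Z S_n)$, and hence contains the perfect group $P$. It also maps onto $\U(\Z S_n)/P\cong C_2\times C_2$, so it is the whole unit group.
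\end{proof}

\section{Examples}

\subsection{$\U(\Z S_n)$}
The group $\U(\Z S_n)$ is commensurable with $\prod_\chi\SL_{\chi(1)}(\Z)$, where $\chi$ runs over the non-linear irreducible characters. For $n=50$ this product has $204224$ factors, and $\Z S_{50}$ ties them together by congruences at all primes up to $47$. By Theorem \ref{main2} the unit group is nevertheless generated by two units, one of which has unipotent square.

\subsection{$V(\Z\,\PSL_2(p))$}
Let $p$ be a large prime and $G=\PSL_2(p)$. As $S/P$ is finite, the torsion-free rank of $V/V'$ is that of the central units. By \cite{Bass66} this is the number of irreducible real representations of $G$ minus the number of irreducible rational ones. The first number is at least $(p+3)/2$. The second is the sum of the numbers of divisors of $(p-1)/2$ and $(p+1)/2$. So $V$ needs at least $p/2-p^{o(1)}$ generators. By Theorem \ref{main2}, all but at most two of the generators it needs are accounted for by its abelianization.

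\begin{thebibliography}{99}\small
\bibitem{AGS} M. Aka, T. Gelander, G. Soifer, Homogeneous number of free generators, arXiv:1205.1140.
\bibitem{BR} A. Bak, U. Rehmann, The congruence subgroup and metaplectic problems for $\SL_{n\ge2}$ of division algebras, J. Algebra 78 (1982).
\bibitem{Bass64} H. Bass, $K$-theory and stable algebra, Publ. Math. IH\'ES 22 (1964).
\bibitem{Bass66} H. Bass, The Dirichlet unit theorem, induced characters, and Whitehead groups of finite groups, Topology 4 (1966).
\bibitem{BMS} H. Bass, J. Milnor, J.-P. Serre, Solution of the congruence subgroup problem for $\SL_n$ and $\mathrm{Sp}_{2n}$, Publ. Math. IH\'ES 33 (1967).
\bibitem{BGK} T. Breuer, R. Guralnick, W. Kantor, Probabilistic generation of finite simple groups II, J. Algebra 320 (2008).
\bibitem{CJT} R. Corveleyn, G. Janssens, D. Temmerman, Representing in low rank I, II, arXiv:2512.22052, arXiv:2611.18191.
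\bibitem{Dor} K. Dorobisz, The inverse problem for universal deformation rings and the special linear group, Trans. Amer. Math. Soc. 368 (2016).
\bibitem{EKV} F. Eisele, A. Kiefer, I. Van Gelder, Describing units of integral group rings up to commensurability, arXiv:1401.7854.
\bibitem{Eke} T. Ekedahl, An infinite version of the Chinese remainder theorem, Comment. Math. Univ. St. Pauli 40 (1991).
\bibitem{Gas} W. Gasch\"utz, Die Eulersche Funktion endlicher aufl\"osbarer Gruppen, Illinois J. Math. 3 (1959).
\bibitem{GK} R. Guralnick, W. Kantor, Probabilistic generation of finite simple groups, J. Algebra 234 (2000).
\bibitem{HS} B. Hartley, M. A. Shahabi Shojaei, Finite groups of matrices over division rings, Math. Proc. Cambridge Philos. Soc. 92 (1982).
\bibitem{JL} E. Jespers, G. Leal, Generators of large subgroups of the unit group of integral group rings, Manuscripta Math. 78 (1993).
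\bibitem{JP} W. Jones, B. Parshall, On the 1-cohomology of finite groups of Lie type, in: Proceedings of the Conference on Finite Groups, Academic Press, 1976.
\bibitem{KL} P. Kleidman, M. Liebeck, The Subgroup Structure of the Finite Classical Groups, Cambridge Univ. Press, 1990.
\bibitem{LS} A. Lubotzky, R. Slutsky, On the asymptotic number of generators of high rank arithmetic lattices, arXiv:2101.07227.
\bibitem{McL} J. McLaughlin, Some groups generated by transvections, Arch. Math. 18 (1967).
\bibitem{Meiri} C. Meiri, Generating pairs for finite index subgroups of $\SL(n,\Z)$, arXiv:1511.07798.
\bibitem{Mil} G. A. Miller, On the groups generated by two operators, Bull. Amer. Math. Soc. 7 (1901).
\bibitem{Oli} R. Oliver, Whitehead Groups of Finite Groups, Cambridge Univ. Press, 1988.
\bibitem{PR} V. Platonov, A. Rapinchuk, Algebraic Groups and Number Theory, Academic Press, 1994.
\bibitem{RS} J. Ritter, S. K. Sehgal, Construction of units in integral group rings of finite nilpotent groups, Trans. Amer. Math. Soc. 324 (1991).
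\bibitem{SV} R. Sharma, T. N. Venkataramana, Generators for arithmetic groups, arXiv:math/0409345.
\bibitem{Vas73} L. N. Vaserstein, The structure of classical arithmetic groups of rank greater than one, Mat. Sb. 91 (1973).
\bibitem{Vas05} L. N. Vaserstein, On the Whitehead determinant for semi-local rings, J. Algebra 283 (2005).
\end{thebibliography}
\end{document}
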